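\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\widehat{Q}}

\title{Prime Summands of Null-Homologous Twisted Unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a knot $J$ is obtained from an unknot $K$ by twisting along a circle $c$ with $\operatorname{lk}(K,c)=0$. We show that $J$ has at most $2+w-2g(J)$ prime summands, where $w$ is the wrapping number of $c$ about $K$. This proves Teragaito's conjectured bound of two summands for null-homologous twists whose wrapping number takes the least possible value $2g(J)$. We also prove it when $c$ has a single maximum in the open book of $K$. The conjecture in general remains open.
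\end{abstract}

\section{Introduction}

Let $K$ and $c$ be disjoint unknots in $S^3$. For a nonzero integer $t$, Dehn surgery of slope $-1/t$ on $c$ returns $S^3$ and puts $t$ full twists into the strands of $K$ that pass through $c$. The image $J$ of $K$ is called a \emph{twisted unknot}, and the twist is \emph{null-homologous} if $\operatorname{lk}(K,c)=0$. The nontrivial knots produced by one null-homologous full twist are those of untwisting number one \cite{Ince}.

The simplest example is a crossing change, and in that case $J$ is trivial or prime by Scharlemann's theorem \cite{Sch}. General twists can produce composite knots, as shown by Motegi and Shibuya \cite{MS} and by Teragaito \cite{Te1}. The following conjecture, attributed to Teragaito, says that two summands is the limit.

\begin{conjecture}\label{conj}
A twisted unknot has at most two prime summands.
\end{conjecture}

Earlier work on composite twisted unknots has concentrated on the number of twists. If $J$ is composite, then $|t|\le 5$ by \cite{Mo} and $|t|\le 2$ by \cite{Te2}. Finally Goodman-Strauss \cite{GS} and Hayashi and Motegi \cite{HM} showed that $|t|=1$; see \cite{Kent} for a short proof.

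Less is known about the number $m$ of summands. The \emph{wrapping number} $w$ is the least number of points in which a spanning disk of $K$ meets $c$. For a null-homologous twist, tubing such a disk along $c$ gives a Seifert surface for $J$, so
$$m\le g(J)\le w/2.$$
The Alexander module of $J$ is then cyclic, but that alone puts no limit on $m$. Our main result bounds $m$ by the excess of $w$ over $2g(J)$, however large the genus may be.

\begin{theorem}\label{thm:main}
Let $J$ be obtained from the unknot by a null-homologous twist of wrapping number $w$. Then the number $m$ of prime summands of $J$ satisfies
$$m\le 2+w-2g(J).$$
In particular, Conjecture \ref{conj} holds for null-homologous twists with $w=2g(J)$.
\end{theorem}

The argument also applies in some situations where the genus is not known in advance.

\begin{corollary}\label{cor:cases}
Conjecture \ref{conj} holds for a null-homologous twist in each of the following cases.
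\begin{enumerate}
\item The wrapping number is at most $6$, or equals the degree of the Alexander polynomial of $J$.
\item Some spanning disk of $K$ is crossed by $c$ first in all its positive points and then in all its negative points. This happens, for instance, if the angle function of the disk open book of $K$ has exactly one local maximum on $c$.
\end{enumerate}
\end{corollary}

These results fall short of Conjecture \ref{conj}. They say nothing about nonzero linking number, and when $w>2g(J)$ the bound of Theorem \ref{thm:main} is larger than two.

As in \cite{GS,HM,Kent}, we intersect a spanning surface for $K$ with summing spheres for $J$; for a survey of such methods see \cite{Go}. Instead of looking for Scharlemann cycles, we let the spanning surface acquire genus until an Euler characteristic count determines the intersection pattern. The result is a Seifert surface for $J$ on which every summand carries many disjoint translates of a single arc. This is done in Section \ref{sec:background}. In Section \ref{sec:genera} we show that, with few exceptions, these translates force more than a third of the available genus into each summand, and we deduce Theorem \ref{thm:main}. The corollaries are proved in Section \ref{sec:further}.

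\section{Background}\label{sec:background}

Throughout, $\operatorname{lk}(K,c)=0$ and $J=J_1\#\cdots\#J_m$, with each $J_i$ prime and $m\ge2$. We use two published results. The first is that $t=\pm1$, since $J$ is composite \cite{GS,HM}. The second is Gabai's theorem that $0$-surgery on a nontrivial knot is irreducible \cite{Ga}.

Let $X$ be the exterior of $K\cup c$. It is irreducible, since a split link would make $J$ trivial. On $\partial N(c)$ let $\alpha$ be the meridian and $\beta$ the surgery slope; these meet once. Filling along $\alpha$ gives the solid torus $E(K)$. Filling along $\beta$ gives $E(J)$, and we call the core of this filling $c'$. Since $c$ is null-homotopic in $E(K)$,
\begin{equation}\label{eq:Z}
\pi_1E(J)/\langle\!\langle\alpha\rangle\!\rangle\;\cong\;\pi_1E(K)/\langle\!\langle\beta\rangle\!\rangle\;\cong\;\Z .
\end{equation}
So $\alpha$, which is homotopic to $c'$, normally generates the commutator subgroup of $\pi_1E(J)$. In particular, the Alexander module of $J$ is cyclic.

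\subsection{The spanning surface}

By a \emph{spanning surface} we mean a connected oriented surface $\Q$ with boundary $K$, transverse to $c$. Write $\gamma$ for its genus and $q=2n$ for $|\Q\cap c|$. Tubing $\Q$ along $c$ gives a surface in $X$ that is a Seifert surface for $J$, so $2g(J)\le2\gamma+q$.

Choose $\Q$ so that the pair $(3\gamma+q,\,q)$ is lexicographically minimal. Comparison with a disk gives $3\gamma+q\le w$, and therefore
\begin{equation}\label{eq:gamma}
\gamma\le w-2g(J).
\end{equation}
The surface $Q=\Q\cap X$ is incompressible, since a compression would lower $\gamma$ or $q$ and raise neither. If $q=0$ then $m\le g(J)\le\gamma$ and Theorem \ref{thm:main} follows, so we assume $q>0$.

The points of $\Q\cap c$ cut $c$ into $q$ arcs. Such an arc is a \emph{cap} if both its ends lie on the positive side of $\Q$, a \emph{cup} if both lie on the negative side, and a \emph{through arc} otherwise. There are equally many caps and cups, say $k$ of each, and $k\ge1$ because the linking number is zero.

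\subsection{The summing spheres}

Choose disjoint balls $B_1,\dots,B_m$ so that $B_i$ meets $J$ in a single arc, knotted as $J_i$. Make this choice so that the total number $p$ of points of $c'$ on the spheres $\partial B_i$ is minimal. Put
$$E_i=B_i\cap E(J),\qquad A_i=\partial B_i\cap E(J),\qquad P=X\cap\bigcup_i A_i .$$
Thus $E_i$ is a copy of $E(J_i)$, and $A_i$ is a meridional annulus in its boundary. Note that $\chi(P)=-p$. Call an arc properly embedded in $E_i$ \emph{peripheral} if it is homotopic, rel endpoints, into $\partial E_i$.

\begin{lemma}\label{lem:arc}
For each $i$, some component of $c'\cap E_i$ is a non-peripheral arc.
\end{lemma}

\begin{proof}
Suppose first that $c'\not\subset E_i$ and that every arc of $c'\cap E_i$ is peripheral. Abelianizing the other summands gives a retraction $E(J)\to E_i$ that sends the complement of $E_i$ into $A_i$. The image of $c'$ is null-homologous and is homotopic into $\partial E_i$, so it is homotopic to a power of the longitude. By \eqref{eq:Z}, the fundamental group of $0$-surgery on $J_i$ is then $\Z$. A closed orientable $3$-manifold with this group is reducible, contradicting Gabai's theorem.

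If $c'\subset E_i$, then $c'$ misses $E_j$ for $j\ne i$, which we have just ruled out.
\end{proof}

The surface $P$ is incompressible. Indeed, the boundary of a compressing disk cannot separate the two points of $J\cap\partial B_i$. So it cuts off a disk of $\partial B_i$ that meets $c'$ but not $J$, and exchanging the two disks reduces $p$.

Arrange that $\partial P$ and $\partial Q$ intersect minimally. Using incompressibility and the irreducibility of $X$, remove all circles of $P\cap Q$ that bound a disk in either surface. The arcs of $P\cap Q$ will be called \emph{edges}. No edge is parallel in $Q$ into $\partial N(c)$, because an outermost such edge would guide an isotopy of $c'$ reducing $p$ by two.

\subsection{Faces}

The \emph{faces} of $P$ are the pieces obtained by cutting $P$ along $P\cap Q$. The arcs into which $\partial P$ is cut are their \emph{corners}. Each of the $p$ boundary curves of $P$ on $\partial N(c)$ has one corner along each of the $q$ arcs of $c$. We accordingly speak of cap corners, cup corners and through corners. Each boundary curve on $\partial N(K)$ forms a single corner, running from one side of $Q$ to the other, and we count it as a through corner.

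Let $\tau(f)$ be the number of through corners of a face $f$. It is even, since these are the places where $\partial f$ changes from one side of $Q$ to the other.

\begin{proposition}\label{prop:faces}
There is exactly one cap and exactly one cup. Every face is either a disk with $\tau=2$ or an annulus with $\tau=0$.
\end{proposition}

\begin{proof}
Let $e$ be the number of edges. There are $2e$ corners, of which $2kp$ are cap or cup corners. Since $-p=\chi(P)=\sum_f\chi(f)-e$, we obtain
\begin{equation}\label{eq:euler}
\sum_f\Big(\chi(f)-\frac{\tau(f)}2\Big)=p(k-1).
\end{equation}
The only positive terms come from disks with $\tau=0$, each of which contributes $1$. If there are no such disks, then $k=1$ and every term vanishes, which is the proposition.

Suppose then that $D$ is a disk face with $\tau(D)=0$. It has at least one corner, and its corners are all of cap type or all of cup type. If $k\ge4$, then by \eqref{eq:euler} there are at least $p(k-1)$ such disks. They have at most $2kp<3p(k-1)$ corners in total, so in this case we choose $D$ to have at most two corners. Reversing the orientation of $\Q$ if necessary, assume that the corners of $D$ are cap corners.

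Now tube $\Q$ along certain caps, using annuli in $\partial N(c)$. If $k\le3$, use all the caps. If $k\ge4$, use only the caps along which $D$ runs. Let $j\le3$ be the number of tubes. The resulting surface $S$ has genus $\gamma+j$ and meets $c$ in $q-2j$ points. The disk $D$ misses $c$ and meets $S$ exactly in $\partial D$, from the positive side. There are three cases.

\emph{Case 1: $\partial D$ bounds no disk in $S$.} Compress $S$ along $D$ and keep the component containing $K$. It has genus at most $\gamma+j-1$ and meets $c$ at most $q-2j$ times. So $3\gamma+q$ changes by at most $j-3\le0$, while $q$ decreases. This contradicts the choice of $\Q$.

\emph{Case 2: $\partial D$ bounds a disk $D'\subset S$ that meets $c$.} Let $Z$ be the ball bounded by $D\cup D'$ that misses $K$. It meets $S$ only along the positive side of $D'$. The disks removed from $\Q$ in the tubing lie on the negative side of $S$, so they are outside $Z$. Hence an arc of $c\cap Z$ is a cap that was not used in the tubing. It follows that $k\ge4$, and so $j\le2$. Replacing $D'$ by $D$ gives a spanning surface of genus $\gamma+j$ that meets $c$ at most $q-2j-2$ times. Now $3\gamma+q$ changes by at most $j-2\le0$, while $q$ decreases. This is again a contradiction.

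\emph{Case 3: $\partial D$ bounds a disk $D'\subset S$ that misses $c$.} The core circles of the tubes are nonseparating in $S$, and $\partial D$ crosses them once at each of its corners. So they meet $D'$ in a nonempty collection of arcs and in no circles. An outermost arc cuts off a subdisk whose boundary contains exactly one edge. That edge is parallel in $Q$ into $\partial N(c)$, which is impossible.
\end{proof}

\subsection{A Seifert surface containing many translates}

By Proposition \ref{prop:faces}, we may label the points of $\Q\cap c$ in order along $c$ as
$$v_1^+,\dots,v_n^+,\;v_n^-,\dots,v_1^-,$$
where the superscript is the sign of intersection. The cap joins $v_n^+$ to $v_n^-$, and the cup joins $v_1^-$ to $v_1^+$.

Take a collar $T^2\times[0,1]$ of $\partial N(c)=T^2\times 0$ in $X$, in which $P$ and $Q$ are products. For $j=1,\dots,n$, remove from $Q$ the parts of the collar annuli at $v_j^\pm$ that lie below height $j/(n+1)$. Join the two new boundary curves by a tube at that height, following the subarc of $c$ from $v_j^+$ to $v_j^-$ that contains the cap. The tubes are nested, and the result is an embedded Seifert surface $F\subset X$ for $J$, of genus $\gamma+n$.

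\begin{lemma}\label{lem:translates}
For each $i$, the intersection $F\cap A_i$ is a single spanning arc $\delta_i$, so that $F_i=F\cap E_i$ is a Seifert surface for $J_i$. Moreover, $F_i$ contains disjoint arcs $a_1,\dots,a_n$, where $a_j$ has endpoints $L_j,R_j\in\delta_i$, with the following properties.
\begin{enumerate}
\item The map $L_j\mapsto L_{j+1}$, $R_j\mapsto R_{j+1}$, defined for $j<n$, preserves the order of points along $\delta_i$.
\item For $j<n$ there is a band in $E_i$, with interior disjoint from $F$, joining the positive side of $a_j$ to the negative side of $a_{j+1}$. Its other two sides are arcs in $A_i$, from $L_j$ to $L_{j+1}$ and from $R_j$ to $R_{j+1}$.
\item No $a_j$ is peripheral.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the collar as part of the neighborhood of $c'$, and let $u$ be one of the disks in which this neighborhood meets $A_i$. Then $F\cap u$ consists of $n$ disjoint chords, the $j$th joining the points of $\partial u$ labeled $v_j^+$ and $v_j^-$. These chords cut $u$ into a piece meeting $\partial u$ in the cap corner, a piece meeting it in the cup corner, and $n-1$ rectangles. Each rectangle meets $\partial u$ in two through corners.

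The components of $A_i$ cut along $F$ are assembled from these pieces and the faces of $P$. Attaching a cap or cup piece to a face does not change its topology. By Proposition \ref{prop:faces}, the disk faces and the rectangles are joined end to end along their through corners. Exactly one of the resulting chains is not closed, namely the one that joins the two corners on $\partial A_i$. So one component is a disk meeting $\partial A_i$, and all the others are annuli.

Now $F\cap A_i$ consists of one spanning arc $\delta_i$ and possibly some circles. A circle disjoint from $\delta_i$ bounds a disk in $A_i$. An innermost one would bound a disk component missing $\partial A_i$, so there are no circles.

Let $c_j$ be the meridian circle of the $j$th tube over the midpoint of the cap. It is a parallel copy of $c'$, and it crosses the $j$th chord of every disk $u$ once. For $j<n$, the curves $c_j$ and $c_{j+1}$ cobound a vertical annulus in the collar. Its interior misses $F$, and it joins the positive side of $F$ at $c_j$ to the negative side at $c_{j+1}$.

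Choose a non-peripheral arc of $c'\cap E_i$ by Lemma \ref{lem:arc}, and let $a_j$ be the corresponding arc of $c_j\cap E_i$. This gives (3), and the vertical annuli supply the bands in (2). The sides of these bands in $A_i$ are disjoint arcs. They cross the rectangle obtained by cutting $A_i$ along $\delta_i$, from the positive copy of $\delta_i$ to the negative copy. This gives (1).
\end{proof}

\section{Genera of the Summands}\label{sec:genera}

Write $g_i$ for the genus of $F_i$. Then
\begin{equation}\label{eq:sum}
g_i\ge g(J_i)\ge1\qquad\text{and}\qquad g_1+\dots+g_m\le\gamma+n .
\end{equation}
The key estimate is as follows. Alexander polynomials are taken up to units.

\begin{proposition}\label{prop:third}
If $3g_i\le n$, then $(n,g_i)$ is one of $(3,1)$, $(4,1)$, $(6,2)$, $(9,3)$, and the Alexander polynomial of $J_i$ has degree $2g_i$. For $n=3$ there are at most two possibilities for this polynomial, and for each of $n=4,6,9$ there is at most one.
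\end{proposition}

\begin{proof}
Note that $n\ge3$. Cut $F_i$ along $a_1,\dots,a_n$, and call the boundary circles of the resulting surface \emph{cycles}. A cycle is traced by moving forward along $\partial F_i$ to the next endpoint of an arc, crossing that arc, and moving forward again. One cycle contains $\partial F_i\setminus\delta_i$. We call it the \emph{outer} cycle, and the others \emph{inner}.

Let $d$ be the number of disk components of the cut surface, and let $z$ be the number of inner cycles. Then $d\le z+1$ and $1-2g_i=\chi(F_i)\le d-n$. Hence
\begin{equation}\label{eq:discs}
2g_i\ge n+1-d\ge n-z .
\end{equation}
By Lemma \ref{lem:translates}(1), each of the sequences $(L_j)$ and $(R_j)$ is monotone. Orient $\delta_i$ so that $(L_j)$ is increasing.

\medskip
\emph{Step 1: the sequence $(R_j)$ is increasing.}
Suppose it is decreasing. If $L_j<R_l$ for some $j,l$, then $L_1<R_1$. So $L_n<R_n$ by Lemma \ref{lem:translates}(1), and every $L$ precedes every $R$. Otherwise every $R$ precedes every $L$. In both cases the arcs are nested.

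Two of the cycles then contain just one arc each. Neither bounds a disk, because that arc would be peripheral. Each remaining cycle consists of $a_j$, $a_{j+1}$, and the intervals $L_jL_{j+1}$ and $R_jR_{j+1}$. If it bounded a disk, this disk and the band of Lemma \ref{lem:translates}(2) would form a properly embedded annulus in $E_i$ with meridional boundary. Since $J_i$ is prime, the annulus would be boundary-parallel, making $a_j$ peripheral. So $d=0$, and \eqref{eq:discs} contradicts $3g_i\le n$.

\medskip
\emph{Step 2: counting cycles.}
Interchange the letters $L$ and $R$ if necessary so that $L_1<R_1$. Whether $L_j<R_l$ depends only on $j-l$. So there is an integer $h$ with $0\le h\le n-1$ such that
$$L_j<R_l\quad\Longleftrightarrow\quad j-l\le h .$$
The $2n$ endpoints cut $\partial F_i$ into \emph{gaps}. Let $\ell_j$ and $r_j$ be the gaps beginning at $L_j$ and $R_j$. The gap $r_n$ lies on the outer cycle. Apart from $r_n$, the gaps follow one another along cycles according to the rules
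$$
\ell_j\to\begin{cases}\ell_{j-h}&\text{if } j>h,\\ r_{j+1}&\text{if } j\le h,\end{cases}
\qquad\qquad
r_j\to\begin{cases}r_{j+h+1}&\text{if } j<n-h,\\ \ell_{j+1}&\text{if } n-h\le j<n.\end{cases}
$$
If $h=0$, each inner cycle contains just one arc and so bounds no disk. Then $d\le1$, and \eqref{eq:discs} contradicts $3g_i\le n$. Thus $h\ge1$, and every inner cycle contains gaps of both kinds.

Suppose an inner cycle has $x$ gaps of type $\ell$ and $y$ gaps of type $r$, and that it passes $s$ times from type $\ell$ to type $r$. Then $1\le s\le y$. The total change of index around the cycle is zero, so $-h(x-s)+(h+1)(y-s)+2s=0$. That is,
\begin{equation}\label{eq:cycle}
h(x-y)=y+s .
\end{equation}
In particular $x>y$ and $2y\ge h$. Summing over the inner cycles, we have
\begin{equation}\label{eq:totals}
\sum x\le n\qquad\text{and}\qquad z\le\sum s\le h .
\end{equation}
Each of the equalities $\sum x=n$ and $\sum s=h$ holds exactly when every $\ell_j$ lies on an inner cycle.

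On the other hand, \eqref{eq:discs} and $3g_i\le n$ give $n\le3z$. This leaves three cases.
\begin{itemize}
\item If $h\ge3$, then $y\ge2$ and $x\ge3$ on every inner cycle. Hence $n=3z$, every inner cycle has $(x,y)=(3,2)$, and every $\ell_j$ is on an inner cycle. Then \eqref{eq:cycle} gives $s=h-2$, so $z(h-2)=h$. Thus $(n,h,z)$ is $(9,3,3)$ or $(6,4,2)$.
\item If $h=z=2$, then $s=1$ on both inner cycles, and every $\ell_j$ is on one of them. By \eqref{eq:cycle} we have $2x=3y+1$, so $x\in\{2,5,8,\dots\}$. Since $n\le6$, we get $n=4$.
\item If $h\le2$ and $z=1$, then $n=3$. For $h=1$ every $\ell_j$ is on the inner cycle. For $h=2$ the inner cycle is $\ell_3\to\ell_1\to r_2\to\ell_3$.
\end{itemize}
In every case \eqref{eq:discs} forces $g_i=\lfloor n/3\rfloor$ and $d=z+1$. So all cycles bound disks. Also, in every case $\ell_n$ lies on an inner cycle.

\medskip
\emph{Step 3: the Alexander polynomial.}
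Orient each $a_j$ from $L_j$ to $R_j$, and regard it as an element of
$$H=H_1(F_i;\mathbb{Q})\cong H_1(F_i,\delta_i;\mathbb{Q}).$$
Since all cycles bound disks, the $a_j$ span $H$. The inner cycle through $\ell_n$ does not contain $r_n$, so it runs along $a_n$ exactly once. Hence $a_1,\dots,a_{n-1}$ already span $H$. The relations among the $a_j$ depend only on $(n,h)$, and so does the intersection form, up to sign.

Let $\theta(\xi,\eta)=\operatorname{lk}(\xi^+,\eta)$ be the Seifert form. By Lemma \ref{lem:translates}(2), the push-offs $a_j^+$ and $a_{j+1}^-$ are homologous in the complement of $F_i$. Thus $\theta(a_j,\eta)=\theta(\eta,a_{j+1})$ for all $\eta\in H$ and $j<n$, and consequently
$$\theta(\eta,\,a_{j+1}-a_j)=\theta(a_j,\eta)-\theta(\eta,a_j)=a_j\cdot\eta .$$
The intersection form is nondegenerate, so the functionals on the right span the dual of $H$. It follows that $\theta$ is nondegenerate and that the differences $a_{j+1}-a_j$ span $H$. The displayed equations therefore determine $\theta$, up to sign, from $(n,h)$. So the Alexander polynomial of $J_i$ has degree $2g_i$ and depends only on $(n,h)$.

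The pairs $(n,h)$ found in Step 2 are $(3,1)$, $(3,2)$, $(4,2)$, $(6,4)$ and $(9,3)$. The proposition follows.
\end{proof}

\begin{lemma}\label{lem:three}
We have $m\le\gamma+2$.
\end{lemma}

\begin{proof}
We may assume that $m\ge3$. Suppose $g_1+g_2+g_3\le n$. Then $3g_i\le n$ for some $i\le3$, so $n\in\{3,4,6,9\}$ by Proposition \ref{prop:third}. If $n=4$, at least two of $g_1,g_2,g_3$ equal $1$. If $n$ is $3$, $6$ or $9$, the proposition gives $g_i\ge n/3$ for every $i$, so all three equal $n/3$.

In either case, the proposition shows that two of the summands have the same nonconstant Alexander polynomial. The rational Alexander module of $J$ is the direct sum of those of the $J_i$, so it is not cyclic. This contradicts \eqref{eq:Z}.

Hence $g_1+g_2+g_3\ge n+1$. Now \eqref{eq:sum} gives $(n+1)+(m-3)\le\gamma+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m\le1$, the inequality follows from $w\ge2g(J)$. Otherwise, combine Lemma \ref{lem:three} with \eqref{eq:gamma}.
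\end{proof}

Proposition \ref{prop:third} also restricts the composite knots that do occur when $w=2g(J)$. The proof is in the next section.

\begin{corollary}\label{cor:balanced}
Suppose a composite knot $J$ is obtained from the unknot by a null-homologous twist with $w=2g(J)$. Then $J=J_1\#J_2$ with both summands prime. If $g(J_1)\le g(J_2)$, then either $g(J_2)\le2g(J_1)$, or $g(J_1)=1$ and $g(J_2)=3$.
\end{corollary}

\section{Further Consequences}\label{sec:further}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
Suppose $m\ge3$. Then $2g(J)\ge6$, and in any case $\deg\Delta_J\le2g(J)\le w$. So either hypothesis in (1) gives $w=2g(J)$, contradicting Theorem \ref{thm:main}.

For (2), we repeat the argument with a different choice of $\Q$. Among the spanning disks that meet $c$ as described, take one with $q$ minimal. Then $q>0$, because $K\cup c$ is not split, and $k=1$. The minimality of $\Q$ was used only to show that $Q$ is incompressible, and in Cases 1 and 2 of Proposition \ref{prop:faces}.

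Case 2 does not arise when $k=1$. A compression of $Q$ produces a spanning disk that meets $c$ in a proper subset of $\Q\cap c$, with the same signs. So does the operation in Case 1, since there $j=1$. Such a disk again meets $c$ as described, contrary to the new choice of $\Q$. Thus Lemma \ref{lem:three} holds with $\gamma=0$.

Finally, suppose the angle function has one local maximum on $c$. Then $c$ is the union of an increasing arc and a decreasing arc. A generic page meets the first arc positively and the second negatively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balanced}]
Theorem \ref{thm:main} gives $m=2$, and \eqref{eq:gamma} gives $\gamma=0$. From $2g(J)\le q\le w$ we get $n=g(J)$. Since genus is additive, \eqref{eq:sum} now shows that $g_i=g(J_i)$. By Proposition \ref{prop:third}, either $3g(J_1)\ge g(J_1)+g(J_2)$, or $g(J_1)=1$ and $g(J)=4$.
\end{proof}

The term $w-2g(J)$ in Theorem \ref{thm:main} pays for the handles that are added to the spanning disk in order to reach a single cap. Our count cannot exclude that these handles carry further summands. A natural next step toward Conjecture \ref{conj} is the following.

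\begin{question}
Is there a universal bound on the number of prime summands of a knot with untwisting number one?
\end{question}

\end{document}
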